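\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Oo}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\VII}{\mathrm{VII}}
\newcommand{\VIIp}{\mathrm{VII}_0^{+}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SDiff}{\mathrm{SDiff}}
\newcommand{\GL}{\mathrm{GL}}
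\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bJ}{\overline J}
\newcommand{\bV}{\overline V}

\begin{document}

\title[Class VII surfaces with two differential equations]
{Class VII surfaces with $b_2>0$ and two differential equations are monomial Kato surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a minimal class $\VII$ surface with $b_2>0$ which carries two distinct ordinary differential equations, of any orders and degrees, is an Inoue-Hirzebruch surface or a parabolic Inoue surface. Kurnosov and Spicer treated the case of two foliations and $b_2=3$. Starting from the recent global spherical shell theorem, we determine all meromorphic geometric structures on minimal class $\VII$ surfaces with $b_2>0$. We also show that an arbitrary compact complex surface carries no differential equation, exactly one, or infinitely many, and we identify the surfaces in each case.
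\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the Enriques-Kodaira classification \cite{BHPV}, \emph{class $\VII$} consists of the compact complex surfaces with $b_1=1$ and Kodaira dimension $-\infty$. The minimal ones with $b_2=0$ are the Hopf and Inoue surfaces \cite{Bog76,LYZ94,Tel94}. The minimal ones with $b_2>0$ form the class $\VIIp$, whose models were found by Kato.

\begin{definition}[\cite{Kat78}]
A surface $S\in\VIIp$ is a \emph{Kato surface} if some neighbourhood of the sphere $S^3\subset\CC^2$ embeds holomorphically in $S$ with connected complement. The image is called a \emph{global spherical shell} (GSS).
\end{definition}

The GSS conjecture predicted that every surface in $\VIIp$ is Kato. For a long time it was accessible only under extra hypotheses, such as the existence of $b_2$ rational curves \cite{DOT03} or of a numerically pluri-anticanonical divisor \cite{Dlo06}. Teleman settled $b_2=1$ and produced cycles of rational curves for $b_2\le3$ \cite{Tel05,Tel10,Tel18}. Using these cycles, Brunella \cite{Bru11} showed that one foliation suffices when $b_2=2$. Kurnosov and Spicer \cite{KS26} showed that two foliations suffice when $b_2=3$, the surface then being Inoue-Hirzebruch, and they conjectured that two foliations suffice for all $b_2\ge2$.

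A proof of the full GSS conjecture has since appeared in a preprint of OpenAI \cite{Ope26}, and Li \cite{Li26} has written a detailed version. Together with the work of Dloussky-Oeljeklaus \cite{DO99} and Oeljeklaus-Toma-Zaffran \cite{OTZ01}, this settles the count of foliations: a surface in $\VIIp$ has two if it is Inoue-Hirzebruch, and one otherwise.

A foliation is only the simplest kind of differential equation. In this paper a \emph{differential equation} on $S$ is a globally irreducible condition on curves which locally reads
\[
P(x,y,y',\dots,y^{(k)})=0,
\]
with $P$ holomorphic in $x,y$ and polynomial in the derivatives (Definition~\ref{def:ode}). Singularities are unrestricted. Foliations are the equations of order one and degree one. Webs, geodesics of meromorphic connections, and invariant jet differentials with values in any line bundle give further examples. We extend the theorem of \cite{KS26} to all of them (see Table~\ref{tab:state}).

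\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
hypothesis on $S\in\VIIp$ & conclusion & reference\\
\midrule
$b_2=2$, a foliation & Kato & \cite{Bru11}\\
$b_2=3$, two foliations & Inoue-Hirzebruch & \cite{KS26}\\
none & Kato & \cite{Ope26,Li26}\\
two foliations & Inoue-Hirzebruch & \cite{Ope26}+\cite{DO99}\\
\textbf{two differential equations} & \textbf{Inoue-Hirzebruch or parabolic Inoue} & \textbf{Theorem~\ref{thm:main}}\\
\bottomrule
\end{tabular}
\caption{Differential equations and the classification of $\VIIp$ surfaces.}
\label{tab:state}
\end{table}

\begin{theorem}\label{thm:main}
Let $S\in\VIIp$. Suppose that $S$ carries two distinct differential equations, or one differential equation which is not a foliation. Then $S$ is an Inoue-Hirzebruch surface (even or half) or a parabolic Inoue surface. If $S$ carries two distinct equations of order one, it is Inoue-Hirzebruch.

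Conversely, Inoue-Hirzebruch and parabolic Inoue surfaces carry infinitely many equations of each order $k\ge2$.
\end{theorem}

We call these surfaces \emph{monomial}, as they are the Kato surfaces defined by monomial germs. All their equations are listed in Corollary~\ref{cor:list}.

Theorem~\ref{thm:main} comes from a description of every meromorphic geometric structure on $S$, in the sense of Gromov. On a surface without non-constant meromorphic functions, the structures of order $k$ are precisely the invariants of a single algebraic group $G_k(S)$ of $k$-jets of automorphisms of $(\CC^2,0)$; see Proposition~\ref{prop:group}.

\begin{theorem}\label{thm:groups}
Let $S\in\VIIp$ and $k\ge2$. Up to conjugacy, $G_k(S)$ consists of the $k$-jets of the following maps.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}ll@{}}
\toprule
$S$ & image of $(\xi,\eta)$\\
\midrule
intermediate & $(\alpha\xi,\ \beta\eta+f(\xi))$ with $(\alpha,\beta)\in\TT$\\
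Enoki, without elliptic curve & $(\xi,\ \beta e^{\gamma\xi}\eta+f(\xi))$\\
parabolic Inoue & $(\xi,\ \eta+\gamma\xi)$\\
even Inoue-Hirzebruch & $(\alpha\xi,\ \alpha^{-1}\eta)$\\
half Inoue-Hirzebruch & $(\alpha\xi,\ \pm\alpha^{-1}\eta)$\\
\bottomrule
\end{tabular}
\end{center}
Here $\alpha,\beta\in\CC^*$, $\gamma\in\CC$, $f$ is any polynomial with $f(0)=0$, and $\TT\subset(\CC^*)^2$ is the group \eqref{eq:T}.
\end{theorem}

The count of equations can then be completed for all compact surfaces.

\begin{theorem}\label{thm:all}
A compact complex surface $S$ carries
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item no differential equation, if its minimal model is a K3 surface of algebraic dimension zero which is not meromorphically dominated by a two-dimensional torus;
\item exactly one, a foliation, if its minimal model is an intermediate Kato surface or an Enoki surface without elliptic curve;
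\item infinitely many, and a meromorphic affine connection, in every other case.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rigid}
For a compact complex surface the following are equivalent: it carries two distinct differential equations; it carries a meromorphic affine connection; it carries a meromorphic geometric structure which is rigid, in the sense of Gromov, at a general point.
\end{corollary}

The corollary is a meromorphic counterpart of the classification of holomorphic affine connections by Inoue-Kobayashi-Ochiai \cite{IKO80}. Generically rigid meromorphic structures were studied by Dumitrescu \cite{Dum11}, and foliations on non-projective K\"ahler surfaces were classified by Brunella \cite{Bru03}.

We use the preprints \cite{Ope26,Li26} for one purpose only, to know that a surface in $\VIIp$ is Kato. For Kato surfaces our results do not depend on them. When $S$ has two foliations or a meromorphic affine connection, we also give a short direct proof that $S$ is Kato (Proposition~\ref{prop:kato}). So the conjecture of \cite{KS26} recalled above holds independently of those preprints.

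\medskip
The argument has three parts.

\smallskip
\emph{(1) Passing to functional equations (\S\ref{ss:group}, \S\ref{ss:transfer}).} A Kato surface is given by a contracting germ $F$. Fixed points of $G_k(S)$ correspond to meromorphic solutions of equations $h\circ F=c\cdot h$, where $c$ is an explicit cocycle. The group $G_k(S)$ plays the part of the isotropy group of Malgrange's Galois groupoid \cite{Mal01}.

\smallskip
\emph{(2) Computing the group (\S\ref{ss:fe}--\S\ref{ss:monomial}).} The normal form of $F$ bounds $G_k(S)$ from above. For a non-monomial surface, a smaller group would give a solution of a Mahler equation or a $q$-difference equation in one variable, and we show that there is none. The resulting group is so large that it preserves only one differential equation. This is modelled on Galois-theoretic proofs of hypertranscendence \cite{HS08,DHR18}, although we use no result from them.

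\smallskip
\emph{(3) The other surfaces (\S\ref{ss:other}).} Outside $\VIIp$ we construct a meromorphic affine connection, except on the K3 surfaces in (a). For these the group consists of all area-preserving jets.

\section{Class $\VII$ surfaces and the GSS theorem}

\subsection{Basic invariants and criteria}

Surfaces are smooth and connected. We write $\Theta_S$ for the tangent bundle, $K_S$ for the canonical bundle, and $a(S)$ for the algebraic dimension.

Let $S\in\VIIp$. Then $a(S)=0$, there are finitely many curves on $S$, and the intersection form on $H^2(S,\QQ)$ is negative definite. The map $H^1(S,\CC)\to H^1(S,\Oo_S)$ is an isomorphism, so all line bundles in $\operatorname{Pic}^0(S)$ are flat. See \cite{BHPV} for these facts.

\begin{theorem}[{\cite{Ope26}, \cite[Thm.~1.2]{Li26}}]\label{thm:gss}
Every $S\in\VIIp$ is a Kato surface.
\end{theorem}

In \S\ref{ss:criterion} we use two older criteria instead.

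\begin{theorem}\label{thm:criteria}
A surface $S\in\VIIp$ is Kato in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item \textup{(Enoki \cite{Eno81})} $S$ has a non-zero effective divisor $E$ with $E^2=0$;
\item \textup{(Dloussky \cite{Dlo06})} $H^0(S,K_S^{-m}\otimes L_0)\ne0$ for some $m\ge1$ and some flat line bundle $L_0$.
\end{enumerate}
\end{theorem}

\subsection{Kato's construction}\label{ss:kato}

Every Kato surface arises as follows \cite{Kat78,Dlo84}. Let $B\subset\CC^2$ be the unit ball, $\Sigma$ a thin shell around $\partial B$, and $B'=B\cup\Sigma$. Let $\pi\colon\widehat{B'}\to B'$ be a tower of blow-ups over $0$. Let $\sigma\colon B'\to\pi^{-1}(B)$ be a holomorphic embedding with relatively compact image, with $\sigma(0)$ on the last exceptional curve. Then $S$ is obtained from the connected manifold
\[
A=\big(\widehat{B'}\setminus\sigma(\overline B)\big)\cup\sigma(\Sigma)
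\]
by identifying $\pi^{-1}(q)$ with $\sigma(q)$ for $q\in\Sigma$. The iterates of $F=\pi\circ\sigma$ converge to $0$ uniformly and at a geometric rate. The conjugacy class of the germ of $F$ at $0$ determines $S$.

\begin{theorem}[{\cite{Dlo84,Dlo88,DK98,Fav00}; see \cite[Thm.~4.1]{OT08} for (I)}]\label{thm:normal}
Every Kato surface is defined by a germ of one of the following types.
\begin{enumerate}[leftmargin=2.6em]
\item[\textup{(I)}] \emph{Intermediate surfaces:} $F(x,y)=(x^p,\ \lambda x^sy+r(x))$. Here $p\ge2$, $s\ge1$, $\lambda\in\CC^*$, and $r$ is a non-zero polynomial whose order $\nu$ at $0$ satisfies $0<\nu<p$ and $\nu\le s$.
\item[\textup{(P)}] \emph{Parabolic Inoue surfaces:} $F(x,y)=(tx,\ x^sy)$, with $0<|t|<1$ and $s\ge1$.
\item[\textup{(E)}] \emph{Enoki surfaces without elliptic curve:} $F(x,y)=(tx,\ x^sy+r(x))$. Here $t,s$ are as in \textup{(P)}, $r$ is a polynomial with $r(0)=0$, and $F$ is not conjugate to a germ of type \textup{(P)}.
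\item[\textup{(H)}] \emph{Inoue-Hirzebruch surfaces:} $F(x,y)=(x^{a_{11}}y^{a_{12}},\ x^{a_{21}}y^{a_{22}})$. Here $(a_{ij})\in\GL_2(\ZZ)$ has non-negative entries and an irrational eigenvalue $\vartheta>1$ with a positive eigenvector. The surface is even or half according as $\det(a_{ij})$ is $1$ or $-1$.
\end{enumerate}
\end{theorem}

\section{Differential equations on class $\VII$ surfaces}

\subsection{Definitions}

Let $J_kS$ be the manifold of $k$-jets of germs of smooth unparametrised curves in a compact surface $S$. Thus $J_0S=S$ and $J_1S=\PP(\Theta_S)$. The jets of graphs $y=y(x)$ form a chart with coordinates $x,y,y',\dots,y^{(k)}$. The Semple tower \cite[\S\S5--6]{Dem97} is a canonical sequence of $\PP^1$-bundles $\bJ_kS\to\bJ_{k-1}S$, starting from $\bJ_0S=S$, in which $J_kS\subset\bJ_kS$ is a dense Zariski open set.

\begin{definition}\label{def:ode}
A \emph{differential equation of order $k\ge1$} on $S$ is an irreducible hypersurface $H\subset\bJ_kS$ which meets $J_kS$ and maps onto $\bJ_{k-1}S$. Its \emph{degree} is the degree of $H\to\bJ_{k-1}S$.
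\end{definition}

An equation of order and degree one is a meromorphic section of $\PP(\Theta_S)$, that is, a singular holomorphic foliation. An irreducible hypersurface of $\bJ_kS$ which does not map onto $\bJ_{k-1}S$ is the preimage of its image. Hence the irreducible hypersurfaces of $\bJ_kS$ which meet $J_kS$ and dominate $S$ correspond to the equations of order at most $k$.

Let $\Diff_k$ be the connected algebraic group of $k$-jets of automorphisms of $(\CC^2,0)$. We use coordinates $(\xi,\eta)$ on this model plane. A \emph{$k$-frame} at $q\in S$ is the $k$-jet of a biholomorphism $(\CC^2,0)\to(S,q)$. The $k$-frames form a principal $\Diff_k$-bundle $R_kS$.

\begin{definition}[\cite{Gro88,Dum11}]
Let $Z$ be a quasi-projective variety with an algebraic action of $\Diff_k$. A \emph{meromorphic geometric structure of type $Z$}, or simply a \emph{structure}, is a section of $R_kS\times_{\Diff_k}Z$ over a dense Zariski open subset of $S$ which, in local coordinates around any point of $S$, is a meromorphic map to a projective closure of $Z$. A \emph{reduction} to an algebraic subgroup $G\subset\Diff_k$ is a structure of type $\Diff_k/G$.
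\end{definition}

Sections which agree on a dense open set are identified. Structures pull back under dominant maps of surfaces, and they extend across points by Levi's theorem. So they are bimeromorphic invariants.

Let $V_k\subset\bV_k$ be the fibres over $0$ of $J_k\CC^2\subset\bJ_k\CC^2$. They are $k$-dimensional varieties with an action of $\Diff_k$, and $\bJ_kS=R_kS\times_{\Diff_k}\bV_k$. The jets of graphs $\eta=\sum_{j\ge1}\eta_j\xi^j/j!$ form an open set $\CC^k\subset V_k$ with coordinates $\eta_1,\dots,\eta_k$. Its complement is the irreducible hypersurface $\{d\xi=0\}$. The vector group
\[
U_k=\big\{(\xi,\eta+f(\xi)) : f\in\xi\CC[\xi]/(\xi^{k+1})\big\}\subset\Diff_k
\]
acts transitively on this $\CC^k$.

\begin{lemma}\label{lem:divisors}
Effective divisors on $\bJ_kS$ all of whose components dominate $S$ correspond bijectively to structures whose type is a complete linear system $|L|$ on $\bV_k$.
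\end{lemma}

\begin{proof}
Since $\bV_k$ is an iterated $\PP^1$-bundle, its Picard group is discrete, so $\Diff_k$ acts on each $|L|$. Moreover, for a bidisc $\Delta\subset S$, every line bundle on $\Delta\times\bV_k$ comes from $\bV_k$. A divisor is therefore defined over $\Delta$ by an element of $\Oo(\Delta)\otimes H^0(L)$, which gives a meromorphic map $\Delta\dashrightarrow|L|$. Conversely, such a map lifts to an element of $\Oo(\Delta)\otimes H^0(L)$ whose coefficients have no common divisorial zero. The lift is unique up to a unit, so the resulting divisors glue.
\end{proof}

In particular, the set of differential equations is a bimeromorphic invariant.

\begin{lemma}\label{lem:many}
A compact surface with a meromorphic affine connection carries infinitely many differential equations.
\end{lemma}

\begin{proof}
The $5$-jets of the exponential maps are polynomial in the Christoffel symbols and their derivatives. They define a reduction to $\GL_2\subset\Diff_5$. By Lemma~\ref{lem:divisors}, distinct $\GL_2$-invariant irreducible hypersurfaces of $V_5$ then give distinct equations. Since $\dim V_5>\dim\GL_2$, Rosenlicht's theorem \cite{Ros56} provides a non-constant invariant rational function on $V_5$. The components of its level sets are invariant, because $\GL_2$ is connected.
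\end{proof}

\subsection{The structure group}\label{ss:group}

The first step of the next proof is the argument of \cite[\S2]{Dum11}.

\begin{proposition}\label{prop:group}
Let $S$ be a compact surface with $a(S)=0$. There are an algebraic subgroup $G=G_k(S)\subset\Diff_k$ and a reduction $\rho$ to $G$ with the following property. Every structure of type $Z$ is constant on the frames belonging to $\rho$, and this gives a bijection between the structures of type $Z$ and the fixed point set $Z^G$.

If a reduction to $\Gamma\subset\Diff_k$ is given, then $\rho$ can be chosen inside it, with $G\subset\Gamma$. In particular $G$ is unique up to conjugacy.
\end{proposition}

\begin{proof}
View a structure as an equivariant map $\phi\colon R_kS\dashrightarrow Z$, and let $Z'$ be the Zariski closure of its image. It is irreducible and invariant. An invariant rational function on $Z'$ induces a meromorphic function on $S$, so it is constant. By Rosenlicht's theorem $Z'$ has a dense orbit. Thus every structure takes its values generically in one orbit.

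By noetherianity there is a minimal algebraic subgroup $G$ admitting a reduction $\rho$. For any structure $\phi$, the pair $(\rho,\phi)$ takes its values generically in the orbit of some point $(G,z)\in\Diff_k/G\times Z$. It is therefore a reduction to the stabiliser of $z$ in $G$. By minimality $z\in Z^G$, and $\phi$ equals $z$ on the frames of $\rho$. Conversely, each $z\in Z^G$ defines an equivariant map $\Diff_k/G\to Z$, hence a structure.

Finally, a reduction to $\Gamma$ corresponds to a fixed point $g\Gamma$ of $G$. Replace $\rho$ by $\rho g$ and $G$ by $g^{-1}Gg$.
\end{proof}

\begin{corollary}\label{cor:orbits}
If $a(S)=0$, the equations of order at most $k$ on $S$ correspond bijectively to the finite $G_k(S)$-orbits of irreducible algebraic hypersurfaces of $V_k$. The order of an equation is the least $j$ for which these hypersurfaces come from $V_j$.
\end{corollary}

\begin{proof}
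The divisors in Lemma~\ref{lem:divisors} correspond to the $G_k(S)$-invariant effective divisors on $\bV_k$, compatibly with sums and with the projections of the tower. So the irreducible ones correspond to the minimal non-zero invariant divisors.
\end{proof}

\subsection{Structures on Kato surfaces}\label{ss:transfer}

Let $S$ be the Kato surface of a germ $F$. Choose a meromorphic field of $k$-frames $q\mapsto e_q$ on $(\CC^2,0)$. Define a meromorphic map $c\colon(\CC^2,0)\dashrightarrow\Diff_k$ by
\[
F\circ e_q=e_{F(q)}\circ c(q).
\]
A germ of structure is determined by its values $h(q)$ on the frames $e_q$. It is $F$-invariant exactly when
\begin{equation}\label{eq:cocycle}
h\circ F=c\cdot h .
\end{equation}

\begin{lemma}\label{lem:test}
Suppose that $c$ takes values in an algebraic subgroup $\Gamma\subset\Diff_k$. Then $G=G_k(S)$ can be chosen inside $\Gamma$ so that, for every affine $\Gamma$-variety $Y$, the group $G$ has a fixed point in $Y$ if and only if \eqref{eq:cocycle} has a meromorphic solution $h\colon(\CC^2,0)\dashrightarrow Y$.
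\end{lemma}

\begin{proof}
We first identify the structures on $S$ with the $F$-invariant germs of structures. In the notation of \S\ref{ss:kato}, a structure on $S$ is a structure $\phi$ on $A$ such that $(\pi^{-1})^*\phi=\sigma^*\phi$ on $\Sigma$. Meromorphic functions on $\Sigma$ extend to $B'$ by the Hartogs-Levi theorem, so $(\pi^{-1})^*\phi$ extends to a structure $\psi$ on $B'$. Since $A$ is connected, $\pi^*\psi=\phi$. Hence $F^*\psi=\psi$ on $\Sigma$, and so on $B'$. Conversely, an invariant germ $\psi$ extends to $B'$ by pull-back under a high iterate of $F$, and then $\pi^*\psi$ descends to $S$. These constructions are mutually inverse and commute with equivariant maps of types.

The constant map to the base point of $\Diff_k/\Gamma$ solves \eqref{eq:cocycle}, so it gives a reduction to $\Gamma$. Choose $\rho$ inside it. The variety $Z=\Diff_k\times_\Gamma Y$ is affine over $\Diff_k/\Gamma$, hence quasi-projective, and its fibre over the base point is $Y$. Consider the structures of type $Z$ lying over our reduction to $\Gamma$. By Proposition~\ref{prop:group} they correspond to $Y^G$. By the first paragraph they correspond to the solutions of \eqref{eq:cocycle} with values in $Y$.
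\end{proof}

Taking $Y=\CC^*$, we see that a character $\chi$ of $\Gamma$ is trivial on $G$ if and only if $h\circ F=\chi(c)\,h$ has a non-zero meromorphic solution.

\subsection{Kato criterion}\label{ss:criterion}

The next statement is a special case of Theorem~\ref{thm:gss}, but the proof does not use that theorem. It combines the tangency divisor, as in \cite{KS26}, with Bott's vanishing argument in the form used for split tangent bundles by Beauville \cite{Bea00}. No cycle of curves is needed.

\begin{proposition}\label{prop:kato}
If $S\in\VIIp$ carries two distinct foliations or a meromorphic affine connection, then $S$ is a Kato surface.
\end{proposition}

\begin{proof}
Suppose that $S$ is not Kato, and let $D$ be the sum of its curves, possibly zero. A numerical relation $E_1\equiv E_2$ between effective divisors without common components gives $E_i^2=E_1\cdot E_2\ge0$, so $E_1=E_2=0$ by Theorem~\ref{thm:criteria}(i). Thus the intersection matrix of $D$ is negative definite, and there is a contraction $\varpi\colon S\to X$ of $D$. For a line bundle $M$, let $M'\in H^2(S,\QQ)$ be the projection of $c_1(M)$ to the orthogonal complement of the curves.

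\emph{Step 1: $K_S'\neq0$.} Otherwise $-K_S\equiv E$ for a $\QQ$-divisor $E$. By adjunction and minimality, $E\cdot C\le0$ for every curve $C$. Negative definiteness then gives $E\ge0$. For sufficiently divisible $m$ the bundle $K_S^{-m}(-mE)$ is flat, and Theorem~\ref{thm:criteria}(ii) gives a contradiction.

\emph{Step 2: for every $M$ there are $m\ge1$, a divisor $E$ and a flat bundle $L_0$ such that $L=M^m(E)\otimes L_0$ is trivial near $D$ and $c_1(L)=mM'$.} Choose $m$ and $E$ so that $M^m(E)$ has degree zero on every curve. This bundle is topologically trivial near $D$. Its germ along $D$ therefore comes from an element of
\[
H^0(X,R^1\varpi_*\Oo_S)=\varprojlim H^1(jD,\Oo_{jD}),
\]
where the equality is Grauert's comparison theorem. By Step 1 and Serre duality, $H^2(S,\Oo_S(-jD))=H^0(S,K_S(jD))^\vee=0$ for all $j$. So the finite-dimensional space $H^1(S,\Oo_S)$ maps onto each $H^1(jD,\Oo_{jD})$, and hence onto the limit. A suitable $L_0\in\operatorname{Pic}^0(S)$ thus makes the germ trivial.

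\emph{Step 3: a vanishing criterion.} Suppose that $L|_{S\setminus D}$ has a smooth connection which is holomorphic near $D$ and whose curvature $\Phi$ satisfies $\Phi\wedge\Phi=0$. We claim that $M'=0$. In the trivialisation of Step 2 the connection is $d+\theta$, with $\theta$ a holomorphic $1$-form on $W\setminus D$ for a neighbourhood $W$ of $D$. Replace $\theta$ by $\chi\theta$, where $\chi$ vanishes near $D$ and equals $1$ outside a compact subset of $W$. This gives a connection on all of $S$. Its curvature still has square zero, since
\[
d(\chi\theta)\wedge d(\chi\theta)=2\chi\,d\chi\wedge\theta\wedge d\theta+\chi^2d\theta\wedge d\theta
\]
and a surface has no non-zero forms of type $(3,0)$ or $(4,0)$. So $c_1(L)^2=0$, and $M'=0$ by negative definiteness.

\emph{Step 4: conclusion.} A meromorphic affine connection is holomorphic on $S\setminus D$. For $M=K_S$ it induces a holomorphic connection on $L|_{S\setminus D}$. Step 3 gives $K_S'=0$, contrary to Step 1.

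Now let $\FF_1\ne\FF_2$ be foliations with normal bundles $N_1,N_2$. Their tangency divisor is cut out by a section of $K_S\otimes N_1\otimes N_2$ and is supported on $D$. Hence $K_S'+N_1'+N_2'=0$, and $S\setminus D$ is covered by charts $(z_1,z_2)$ in which $\FF_i=\{dz_i=0\}$.

Take $M=N_1$. On $S\setminus D$ the bundle $L$ has local frames whose transition functions depend on $z_1$ only. Call a connection \emph{adapted} if its forms in these frames are smooth multiples of $dz_1$. Adapted connections exist locally, can be patched by partitions of unity, and satisfy $\Phi\wedge\Phi=0$. On $W\setminus D$, write the trivialising section as $u$ times such a frame. The forms $-(\partial_{z_1}\log u)\,dz_1$ define a holomorphic adapted connection there. After shrinking $W$, it extends to an adapted connection on $S\setminus D$. Step 3 gives $N_1'=0$, and likewise $N_2'=0$. Again $K_S'=0$, a contradiction.
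\end{proof}

\section{Main Theorem}

We compute $G_k(S)$, for $k\ge2$, for each type in Theorem~\ref{thm:normal}, and then treat the surfaces outside $\VIIp$. Let $\MM$ be the fraction field of $\CC\{x,y\}$ and $\MM_0$ that of $\CC\{x\}$. Put $\delta=x\,d/dx$.

\subsection{Functional equations}\label{ss:fe}

In this subsection $F$ has type (I) or (E). In both cases we write
\[
F(x,y)=(\varphi(x),\ \lambda x^sy+r(x)),
\]
with $\lambda=1$ in type (E). Note that $F^{-1}(0)=\{x=0\}$.

\begin{lemma}\label{lem:onevar}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item In type \textup{(I)}, let $\mu\in\CC^*$ and let $\tilde r\in\CC\{x\}$ have order $\nu$. Then $g(x^p)=\mu x^sg(x)+\tilde r(x)$ has no solution $g\in\MM_0$.
\item In type \textup{(E)}, $g(tx)=x^sg(x)+r(x)$ has no solution $g\in\MM_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a solution, of order $v\in\ZZ\cup\{\infty\}$. If $v\le0$, then in both cases the left side has order at most $v$ and the right side has order greater than $v$. So $v\ge1$. In (i), both $g(x^p)$ and $x^sg$ then have order greater than $\nu$, which is impossible. In (ii), the coordinates $(x,y-g(x))$ put $F$ in the form (P), which is excluded.
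\end{proof}

\begin{lemma}\label{lem:semi}
Let $0\ne h\in\MM$ satisfy $h\circ F=\mu x^mh$, with $\mu\in\CC^*$ and $m\in\ZZ$. Then $h$ is a constant multiple of a power of $x$. Consequently:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item in type \textup{(I)}, such an $h$ exists if and only if $\mu=1$ and $p-1$ divides $m$;
\item in type \textup{(E)}, no such $h$ exists when $m\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=x^if_1/f_2$, where $f_1,f_2\in\CC\{x,y\}$ are coprime and not divisible by $x$. Near $0$, the germs $f_1\circ F$ and $f_2\circ F$ have no common zero outside $\{x=0\}$. By unique factorisation, each $f\in\{f_1,f_2\}$ therefore satisfies
\[
f\circ F=u\,x^nf
\]
for some unit $u$ and some $n\ge0$. We show that $f$ is a unit.

The product $\prod_{l\ge0}(u\circ F^l)/u(0)$ converges to a unit. After multiplying $f$ by it, we may assume that $u$ is constant. Differentiating $d$ times in $y$ gives
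\begin{equation}\label{eq:deriv}
\lambda^dx^{sd}\,(\partial_y^df)\circ F=u\,x^n\,\partial_y^df .
\end{equation}
Composition with $F$ does not decrease the order of vanishing along $\{x=0\}$. So $\partial_y^df=0$ as soon as $sd>n$, and $f$ is a polynomial in $y$.

Suppose that its degree $d$ is positive. Then $\partial_y^{d-1}f=f_0(x)(y-g(x))$ with $f_0\ne0$ and $g\in\MM_0$. The identity \eqref{eq:deriv} for $d-1$ is an identity in $\MM_0[y]$. Substituting $y=g$ in it yields $g\circ\varphi=\lambda x^sg+r$, contrary to Lemma~\ref{lem:onevar}. Thus $f\in\CC\{x\}$, and $f$ is a unit because $x$ does not divide it.

We now have $h=x^iw$ with $w$ a unit, and $w\circ F=\mu'x^{m'}w$ for some $\mu'$ and $m'$. Evaluation at the origin forces $m'=0$ and $\mu'=1$. Hence $w=\lim w\circ F^l=w(0)$. Statements (i) and (ii) follow by substituting $h=x^i$.
\end{proof}

\begin{lemma}\label{lem:additive}
In type \textup{(E)}, the equation $h\circ F=h+s$ has no solution $h\in\MM$.
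\end{lemma}

\begin{proof}
Differentiating in $y$ gives $(\partial_yh)\circ F=x^{-s}\partial_yh$. By Lemma~\ref{lem:semi}(ii), $\partial_yh=0$, so $h\in\MM_0$. But the Laurent series $h(tx)-h(x)$ has no constant term, while $s\ge1$.
\end{proof}

\subsection{Intermediate surfaces}

Let $F$ have type (I) and put $\kappa=s/(p-1)$. Define
\begin{equation}\label{eq:T}
\TT=\text{the Zariski closure in $(\CC^*)^2$ of }\big\langle(p,\lambda),\ (1,e^{2\pi\sqrt{-1}\,\kappa})\big\rangle .
\end{equation}
We regard $(\alpha,\beta)\in(\CC^*)^2$ as the jet of $(\alpha\xi,\beta\eta)$.

\begin{proposition}\label{prop:I}
In type \textup{(I)}, $G_k(S)=\TT\ltimes U_k$.
\end{proposition}

\begin{proof}
At $q=(x,y)$ take the frame $e_q(\xi,\eta)=(xe^\xi,\ e^{\kappa\xi}(y+\eta))$. Since $s+\kappa=p\kappa$, the cocycle is
\[
c(q)(\xi,\eta)=\big(p\xi,\ \lambda x^s\eta+e^{-p\kappa\xi}r(xe^\xi)-r(x)\big).
\]
It lies in $\Gamma=(\CC^*)^2\ltimes U_k$. Choose $G\subset\Gamma$ as in Lemma~\ref{lem:test}.

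The character $\alpha^i\beta^j$ is trivial on $G$ exactly when $h\circ F=p^i\lambda^jx^{sj}h$ has a non-zero solution. By Lemma~\ref{lem:semi}(i) this means that $p^i\lambda^j=1$ and $j\kappa\in\ZZ$, that is, the character is trivial on $\TT$. So the image of $G$ in $(\CC^*)^2$ is $\TT$.

It remains to prove that $U_k\subset G$. The algebraic subgroup $G\cap U_k$ is a linear subspace of $U_k$, and it is stable under $\TT$. The element $(p,\lambda)$ acts on the monomials $\xi^j$ with the distinct eigenvalues $\lambda p^{-j}$. Hence $G\cap U_k$ is spanned by monomials.

Suppose that it omits $\xi^j$, where $1\le j\le k$. The group $\Gamma$ acts on the affine line with coordinate $\eta_j$: the element $(\alpha\xi,\beta\eta+f(\xi))$ acts by
\[
\eta_j\longmapsto\alpha^{-j}\big(\beta\eta_j+f^{(j)}(0)\big).
\]
The subgroup $G\cap U_k$ acts trivially. So $G$ acts through the linearly reductive group $\TT$, and it has a fixed point. Lemma~\ref{lem:test} gives $h\in\MM$ with
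\begin{equation}\label{eq:mahler}
h\circ F=p^{-j}\big(\lambda x^sh+(\delta-p\kappa)^jr\big).
\end{equation}
Differentiating in $y$ gives $(\partial_yh)\circ F=p^{-j}\partial_yh$. As $p^{-j}\ne1$, Lemma~\ref{lem:semi}(i) shows that $h\in\MM_0$. Finally $\nu\le s<p\kappa$, so $(\delta-p\kappa)^jr$ has order exactly $\nu$. Thus \eqref{eq:mahler} contradicts Lemma~\ref{lem:onevar}(i).
\end{proof}

\subsection{Enoki surfaces}

\begin{proposition}\label{prop:E}
In type \textup{(E)}, $G_k(S)$ is the group $\Gamma$ of $k$-jets of all maps $(\xi,\ \beta e^{\gamma\xi}\eta+f(\xi))$ with $\beta\in\CC^*$, $\gamma\in\CC$ and $f(0)=0$.
\end{proposition}

\begin{proof}
These jets depend polynomially on $\gamma$, so $\Gamma$ is algebraic. Since $k\ge2$, we have $\Gamma/U_k=\CC^*\times\CC$, with coordinates $(\beta,\gamma)$. For the frames $e_q(\xi,\eta)=(xe^\xi,y+\eta)$ the cocycle is
\[
c(q)(\xi,\eta)=\big(\xi,\ x^se^{s\xi}\eta+x^sy(e^{s\xi}-1)+r(xe^\xi)-r(x)\big).
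\]
It lies in $\Gamma$, with $\beta=x^s$ and $\gamma=s$. Choose $G\subset\Gamma$ as in Lemma~\ref{lem:test}.

A proper algebraic subgroup of $\CC^*\times\CC$ lies in $\{\beta^j=1\}$ for some $j\ge1$, or in $\{\gamma=0\}$. If $\beta^j=1$ on $G$, then $h\circ F=x^{sj}h$ has a non-zero solution, contrary to Lemma~\ref{lem:semi}(ii). If $\gamma=0$ on $G$, let $\Gamma$ act on $\CC$ through translation by $\gamma$. We obtain a solution of $h\circ F=h+s$, contrary to Lemma~\ref{lem:additive}. So $G$ maps onto $\CC^*\times\CC$.

The subspace $G\cap U_k$ is therefore stable under multiplication by every $e^{\gamma\xi}$, hence under multiplication by $\xi$. Suppose that it is not all of $U_k$. Then all its elements satisfy $f'(0)=0$. So the action $\eta_1\mapsto\beta\eta_1+f'(0)$ of $G$ factors through the commutative group $G/(G\cap U_k)$. An element with $\beta\ne1$ has a unique fixed point, which is then fixed by all of $G$. Lemma~\ref{lem:test} gives $h\in\MM$ with
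\[
h\circ F=x^sh+sx^sy+\delta r .
\]
Differentiating in $y$, we find $(\partial_yh)\circ F=\partial_yh+s$. This contradicts Lemma~\ref{lem:additive}. Hence $U_k\subset G$ and $G=\Gamma$.
\end{proof}

\subsection{Monomial surfaces}\label{ss:monomial}

\begin{proposition}\label{prop:M}
In types \textup{(P)} and \textup{(H)}, the group $G_k(S)$ is as stated in Theorem~\ref{thm:groups}.
\end{proposition}

\begin{proof}
\emph{Type} (P). For the frames $e_q(\xi,\eta)=(xe^\xi,ye^\eta)$, the cocycle is the constant $(\xi,\eta+s\xi)$. It lies in $\Gamma=\{(\xi,\eta+\gamma\xi)\}\cong\CC$, so $G$ is either $\Gamma$ or trivial. In the second case $h\circ F=h+s$ has a solution. Expand it as $h=\sum h_i(x)y^i$ in $\MM_0((y))$. Then $h_0(tx)-h_0(x)=s$, which is impossible because the left side has no constant term.

\emph{Type} (H). Take the frames $(xe^\xi,ye^\eta)$, preceded by a linear change of $(\xi,\eta)$ which diagonalises $(a_{ij})$. The cocycle is then the constant $c=(\vartheta,\varepsilon\vartheta^{-1})\in\Gamma=(\CC^*)^2$, where $\varepsilon=\det(a_{ij})$.

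Give $x$ and $y$ the weights defined by the positive eigenvector. Their ratio is irrational, so every non-zero series has a unique term of lowest weight. By multiplicativity, every non-zero $h\in\MM$ has an initial term $Cx^iy^j$. Composition with $F$ sends monomials to monomials and multiplies weights by $\vartheta$, so it preserves $C$. Hence $h\circ F=\mu h$ has a non-zero solution only when $\mu=1$.

A character of $\Gamma$ is thus trivial on $G$ exactly when it is trivial on $c$. So $G$ is the Zariski closure of $\langle c\rangle$. This is $\{(\alpha,\alpha^{-1})\}$ if $\varepsilon=1$, and $\{(\alpha,\pm\alpha^{-1})\}$ if $\varepsilon=-1$.
\end{proof}

\begin{corollary}\label{cor:list}
In the frames used above, the differential equations on a Kato surface are the foliation $d\xi=0$ together with the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item In types \textup{(I)} and \textup{(E)}: no others.
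\item In type \textup{(P)}: the equations $P(\eta_2,\dots,\eta_k)=0$, where $P$ is an irreducible polynomial with constant coefficients.
\item In type \textup{(H)}: the equations $P(\eta_1,\dots,\eta_k)=0$, where $P$ is an irreducible polynomial with constant coefficients which is homogeneous when $\eta_j$ has weight $j+1$. On a half surface, $P(\eta_1,\dots,\eta_k)$ and $P(-\eta_1,\dots,-\eta_k)$ together define a single equation.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Corollary~\ref{cor:orbits}. In all types the hypersurface $\{d\xi=0\}$ is invariant. In types (I) and (E) the group contains $U_k$, which is transitive on the complement. In type (P) the group translates $\eta_1$ and fixes the other $\eta_j$. In type (H) the identity component acts by $\eta_j\mapsto\alpha^{-j-1}\eta_j$, and it preserves each member of a finite orbit. On a half surface the group is generated by this component and the change of sign of all $\eta_j$.
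\end{proof}

For example, on an even Inoue-Hirzebruch surface the equations of order two are $\eta_2=0$ and $\eta_2^2=C\eta_1^3$ with $C\in\CC^*$. On a parabolic Inoue surface they are $d^2\log y/(d\log x)^2=C$ with $C\in\CC$.

\subsection{Surfaces outside $\VIIp$}\label{ss:other}

Here a torus has dimension two, and domination refers to dominant meromorphic maps.

\begin{proposition}\label{prop:conn}
A compact surface $S$ carries a meromorphic affine connection if $a(S)\ge1$, or if $S$ is dominated by a torus, a Hopf surface, or an Inoue surface with $b_2=0$.
\end{proposition}

\begin{proof}
Connections pull back under dominant maps of compact surfaces. They also descend. Indeed, after making the map holomorphic, we average the local push-forwards over the sheets. The Christoffel symbols of the average are normalised traces of meromorphic functions, so they are meromorphic.

Tori and Inoue surfaces are quotients by affine groups. A Hopf surface is finitely covered by the quotient of $\CC^2\setminus\{0\}$ by a contraction $(z,w)\mapsto(\alpha z+\gamma w^m,\beta w)$. The map $(z,w)\mapsto(z,w^m)$ intertwines this contraction with a linear map. The pull-back of the standard connection is therefore invariant. If $a(S)=2$, then $S$ dominates $\PP^2$, and we pull back the standard connection of $\CC^2$.

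If $a(S)=1$, there is an elliptic fibration $f\colon S\to C$ \cite{BHPV}. Put $\mathcal E=\Omega^1_S\otimes\mathcal End(\Theta_S)$, and let $\mathrm{at}\in H^1(S,\mathcal E)$ be the Atiyah class. Over a small disc $\Delta$ around a general point of $C$, the surface is the quotient of $\Delta\times\CC$ by the maps
\[
(u,v)\longmapsto(u,\ v+m+n\tau(u)),\qquad m,n\in\ZZ.
\]
Either $\tau$ is constant, or it can be used as the coordinate $u$. In both cases these maps are affine, so $f^{-1}(\Delta)$ has a holomorphic connection. The image of $\mathrm{at}$ in $H^0(C,R^1f_*\mathcal E)$ is thus a torsion section.

Choose an effective divisor $E$ on $C$ whose equation kills this section, and so large that $H^1(C,(f_*\mathcal E)(E))=0$. By the Leray sequence, $\mathrm{at}$ maps to zero in $H^1(S,\mathcal E(f^*E))$. This means that $\Theta_S$ has a connection with poles bounded by $f^*E$.
\end{proof}

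\begin{remark}
Garcia \cite{Gar24} studies meromorphic affine connections in algebraic dimension one through a reduction to principal elliptic bundles and their quotients. We do not use that reduction, and the construction above applies to non-isotrivial fibrations as well.
\end{remark}

Let $\SDiff_k\subset\Diff_k$ be the group of jets preserving $d\xi\wedge d\eta$. It is connected. Its Lie algebra is $\mathfrak h_2\oplus\dots\oplus\mathfrak h_{k+1}$ with the truncated Poisson bracket, where $\mathfrak h_j$ is the irreducible $\SL_2$-module of binary forms of degree $j$.

\begin{proposition}\label{prop:K3}
Let $S$ be a K3 surface with $a(S)=0$ which is not dominated by a torus. Then $G_k(S)=\SDiff_k$ for all $k\ge2$, and $S$ carries no differential equation.
\end{proposition}

\begin{proof}
We use the following standard facts \cite[Ch.~8 and 17]{Huy16}. The group $\operatorname{Pic}(S)$ is a negative definite lattice. The finitely many curves of $S$ contract to the rational double points of an orbifold $X$. A class in the positive cone of $H^{1,1}(S,\mathbb R)$ which is orthogonal to all curves is a limit of K\"ahler classes.

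A meromorphic tensor or connection on $S$ is holomorphic away from the curves. By Hartogs' theorem it is then holomorphic in the orbifold charts of $X$. Orbifold holomorphic forms lift to holomorphic forms on the resolution \cite[\S1]{Ste77}. Hence $S$ has no non-zero meromorphic $1$-form.

\emph{Step 1: there is no equation of order one.} For foliations this is due to Brunella \cite{Bru03}; we include an argument. A compact K\"ahler surface dominating $S$ has algebraic dimension zero, so its minimal model is a torus or a K3 surface. It must be a K3 surface satisfying our hypotheses. The desingularisation of an equation $H\subset\PP(\Theta_S)$ is such a K\"ahler surface, and it has a tautological foliation. We may therefore assume that $S$ itself has a foliation $\FF$.

By Yau's theorem \cite{Yau78}, $\Theta_S$ is semistable of degree zero for every K\"ahler class. So $T_\FF\cdot\omega\le0$ for each $\omega$ in the positive cone which is orthogonal to the curves. Let $\zeta$ be the projection of $c_1(T_\FF)$ to the orthogonal complement of the curves. Choose $\omega_0$ in the positive cone orthogonal to $\operatorname{Pic}(S)$, and take $\omega=\omega_0-\epsilon\zeta$ with $\epsilon>0$ small. We get $-\epsilon\zeta^2\le0$, so $\zeta=0$.

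It follows that some positive power of $N_\FF^{-1}\cong T_\FF$ has a non-zero meromorphic section. Its roots sweep out a surface in $\PP(\Oo_S\oplus N_\FF^{-1})$. Desingularising a component, we obtain a K\"ahler surface which dominates $S$ and has a non-zero meromorphic $1$-form. Its minimal model satisfies our hypotheses, so this is impossible.

\emph{Step 2: there is no meromorphic affine connection.} Such a connection would be holomorphic on the orbifold $X$. Its curvature has type $(2,0)$, so the orbifold Chern number $c_2(X)$ vanishes. On the other hand, $X$ has a Ricci-flat K\"ahler orbifold metric \cite{KT87}. For this metric $c_2(X)$ is a positive multiple of the squared $L^2$-norm of the curvature. So the metric is flat. By Bieberbach's theorem $X$ is a finite quotient of a torus, contrary to the hypothesis.

\emph{Step 3: the group.} The holomorphic $2$-form gives a reduction to $\SDiff_k$, so we may take $G=G_k(S)\subset\SDiff_k$. Every proper algebraic subgroup of $\SL_2$ has a finite orbit on $V_1=\PP^1$. By Step 1 and Corollary~\ref{cor:orbits}, $G$ maps onto $\SL_2$.

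The image of $G$ in $\SDiff_2=\SL_2\ltimes\mathfrak h_3$ meets $\mathfrak h_3$ in a submodule. If this submodule were zero, the image would be isomorphic to $\SL_2$. It would then fix a point in the affine space of Christoffel symbols, contrary to Step 2. So the image contains $\mathfrak h_3$.

By irreducibility, $\{\mathfrak h_3,\mathfrak h_j\}=\mathfrak h_{j+1}$ for $2\le j\le k$. Hence the graded Lie algebra associated with $\operatorname{Lie}G$ is the whole of $\bigoplus\mathfrak h_j$, and $G=\SDiff_k$. This group contains $\SL_2$ and $U_k$, so it is transitive on $V_k$. By Corollary~\ref{cor:orbits} there is no equation.
\end{proof}

\subsection{Proof of main results and a question}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:groups}]
By Theorem~\ref{thm:gss}, $S$ is a Kato surface, so it has one of the types in Theorem~\ref{thm:normal}. Theorem~\ref{thm:groups} follows from Propositions~\ref{prop:I}, \ref{prop:E} and \ref{prop:M}.

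We read off Theorem~\ref{thm:main} from Corollary~\ref{cor:list}. In types (I) and (E) the only equation is a foliation. In type (P) there is only one equation of order one. For the converse, take $\eta_k=C$ in type (P), and the factors of $\eta_k^2-C\eta_1^{k+1}$ in type (H).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By bimeromorphic invariance we may assume that $S$ is minimal. Case (a) is Proposition~\ref{prop:K3}, and case (b) is Corollary~\ref{cor:list}(i).

A minimal surface of algebraic dimension zero is a torus, a K3 surface, a Hopf surface, an Inoue surface with $b_2=0$, or a surface in $\VIIp$ \cite{BHPV,LYZ94,Tel94}. So by Theorem~\ref{thm:gss}, every surface in case (c) is either covered by Proposition~\ref{prop:conn} or is a monomial Kato surface. In the monomial case $G_2(S)\subset\GL_2$ fixes the zero Christoffel symbols, and Proposition~\ref{prop:group} gives a meromorphic affine connection. Lemma~\ref{lem:many} completes the proof.
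\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Affine connections are rigid, so all three properties hold in case (c) of Theorem~\ref{thm:all}. It remains to exclude rigid structures in cases (a) and (b). If a structure is rigid at a general point, the stabilisers in $\Diff_k$ of its successive jets at such a point have dimension bounded independently of $k$ \cite{Gro88}. These jets are themselves meromorphic structures, so the stabilisers contain conjugates of $G_k(S)$. But in cases (a) and (b) we have $G_k(S)\supset U_k$, and $\dim U_k=k$.
\end{proof}

Proposition~\ref{prop:group} and Lemma~\ref{lem:test} do not depend on the dimension, whereas the normal forms do. This leaves the following problem.

\begin{question}
Let $X$ be a Kato manifold of dimension $n\ge3$ and algebraic dimension zero, with $n$ generically transverse foliations of codimension one. Does $X$ carry a flat meromorphic affine connection?
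\end{question}

\end{document}
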